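\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{A SHORT PROOF OF THE STRONG TYPE INEQUALITY FOR THE SQUARE ROOT
OF THE POISSON KERNEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Normalized convolutions with the square root of the Poisson kernel converge
along regions that touch the boundary logarithmically (P.~Sj\"ogren,
J.-O.~R\"onning). I.~N.~Katkovskaya and V.~G.~Krotov showed, in spaces of
homogeneous type, that the associated maximal operator is bounded in $L^p$,
$p>1$.

We give a short proof of their theorem in the same generality. Its main step
consists of an inequality between two numbers, the Vitali covering lemma and
the summation of two geometric series.
\end{abstract}


\section{Introduction}\label{secIntro}

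Denote by
\[
P(z,\theta)=\frac{1}{2\pi}\cdot\frac{1-|z|^2}{|z-e^{i\theta}|^2}
\]
the Poisson kernel of the unit disc. By Fatou's theorem, Poisson integrals of
integrable functions have nontangential limits almost everywhere.
J.~Littlewood \cite{Littlewood} proved that this fails along the rotations of
a tangential curve, even for bounded functions (see also \cite{Zygmund}).

The square root of the kernel allows a wider approach. Put
\begin{equation}\label{eqDisc}
P_0f(z)=\int_{-\pi}^{\pi}\sqrt{P(z,\theta)}\,f(\theta)\,d\theta,\qquad
\mathcal{P}_0f(z)=\frac{P_0f(z)}{P_01(z)}.
\end{equation}
If $f\in L^p[-\pi,\pi]$, then for almost every $\varphi$ we have
$\mathcal{P}_0f(z)\to f(\varphi)$ as $z\to e^{i\varphi}$ within the
region\footnote{The aperture $a>0$ is arbitrary and fixed, and $\log$ is taken
to base 2. The letter $c$ stands for positive constants, which may change from
line to line and may depend on $a$, on the exponents and on the underlying
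space. We write $g\asymp h$ if $g\le ch$ and $h\le cg$.}
\[
|z-e^{i\varphi}|<a(1-|z|)\left(\log\frac{2}{1-|z|}\right)^p .
\]
This is due to P.~Sj\"ogren \cite{Sjogren} for $p=1$ and to J.-O.~R\"onning
\cite{Ronning} for $1<p<\infty$. Both deduce it from the weak type $(p,p)$ of
the maximal operator over these regions. I.~N.~Katkovskaya and V.~G.~Krotov
\cite{KK} proved that for $p>1$ this operator is of strong type. We recall
their setting.

Let $X$ be a compact Hausdorff space whose topology is given by a quasimetric
$d$. Thus $d\ge0$ is symmetric, vanishes exactly on the diagonal, and
\[
d(x,y)\le a_d\,[d(x,z)+d(z,y)],\qquad x,y,z\in X,
\]
for some $a_d\ge1$. The balls $B(x,r)=\{y:d(x,y)<r\}$ are open and form a base
of the topology, and ${\rm diam}\,X\le1$. Let $\mu$ be a Borel measure such
that, for some $\gamma>0$,
\[
\mu(B(x,r))\asymp r^{\gamma},\qquad x\in X,\quad 0<r\le{\rm diam}\,X .
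\]
Then $(X,d,\mu)$ is a space of homogeneous type \cite{CW}. Since
$\mu(X)<\infty$, the bound $\mu(B(x,r))\le cr^\gamma$ holds for all $r>0$.

For $\delta\ge0$ and $0<t\le1$ we abbreviate
\[
\ell(t)=\log\frac2t\ge1,\qquad \tau(t)=a\,t\,\ell(t)^{\delta}.
\]
The counterpart of (\ref{eqDisc}), with $t$ in the role of $1-|z|$, is the
operator
\begin{equation}\label{eqOperator}
\mathcal{P}_0f(y,t)=\frac1{\ell(t)}\int_X\frac{f(z)}{(d(y,z)+t)^{\gamma}}\,d\mu(z).
\end{equation}
The tangential maximal function of a function $u$ on $X\times(0,1]$ is
\[
\mathcal{L}_{\delta}u(x)=\sup\{|u(y,t)|:\ d(x,y)<\tau(t)\}.
\]
It is lower semicontinuous because balls are open.

The proof in \cite{KK}, which builds on \cite{Krotov}, majorizes
$\mathcal{L}_{\delta}(\mathcal{P}_0f)$ by a series of auxiliary maximal
operators. The level sets of each of them are partitioned by a stopping scale,
and the pieces are compared with those of a second partition, made for a
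modified nontangential maximal function. Weighted estimates for other integral
operators and approach regions were later obtained in \cite{KS}. M.~Brundin
\cite{Brundin} simplified the proofs of the convergence theorems by means of
H\"older's inequality, and M.~Safaryan \cite{Safaryan} treated general
approximate identities on the circle. H\"older's inequality leads to the
majorant $(M|f|^p)^{1/p}$, where $M$ is the Hardy--Littlewood operator
\cite{Safaryan}, and so it gives the weak type only.

In the proof below the part of (\ref{eqOperator}) taken over $B(y,\tau(t))$ is
treated in one piece. We select balls according to the size of this integral
\emph{before} it is divided by $\ell(t)$, and we compare the selected balls
directly with $f$. The series of auxiliary operators, the two partitions and
their comparison are then not needed. The only results used are the Vitali
covering lemma and the Hardy--Littlewood maximal theorem.


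\section{The main theorem and its short proof}\label{secMain}

The result to be proved is Theorem 1 of \cite{KK}.

\begin{theorem}[Katkovskaya, Krotov]\label{thMain}
Let $1<p<\infty$ and $\delta=p/\gamma$. Then for all $f\in L^p_\mu(X)$
\[
\|\mathcal{L}_{\delta}(\mathcal{P}_0f)\|_{L^p_\mu(X)}\le c\,\|f\|_{L^p_\mu(X)},
\]
with $c$ independent of $f$.
\end{theorem}

We first recall the two classical tools (see \cite[Ch.~III]{CW}). For a ball
$B=B(x,r)$ we write $r(B)=r$ and $\rho B=B(x,\rho r)$.

\begin{lemma}\label{lmVitali}
Let $\rho=5a_d^2$. Every family of balls with bounded radii contains an at most
countable disjoint subfamily $\{B_j\}$ such that each ball $B$ of the family
satisfies, for some $j$,
\[
B\subset\rho B_j,\qquad r(B)\le2\,r(B_j).
\]
\end{lemma}

This is what the usual selection gives. If $R$ bounds the radii, choose for
$n=0,1,\dots$ a maximal disjoint collection among the balls that have radii in
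$(2^{-n-1}R,2^{-n}R]$ and miss all balls chosen earlier. Each $B$ meets a chosen
$B_j$ with $r(B)\le2r(B_j)$, and hence lies in $\rho B_j$. The subfamily is
countable since balls have positive measure and $\mu(X)<\infty$.

\begin{lemma}\label{lmHL}
The Hardy--Littlewood operator
\[
Mf(x)=\sup_{B\ni x}\frac1{\mu(B)}\int_B|f|\,d\mu
\]
is bounded in $L^p_\mu(X)$ for $p>1$.
\end{lemma}

Fix $p>1$ and $f\in L^p_\mu(X)$, and put
\[
k_t(y,z)=\left(1+\frac{d(y,z)}t\right)^{-\gamma},\qquad
v(y,t)=t^{-\gamma}\int_{B(y,\tau(t))}k_t(y,z)\,|f(z)|\,d\mu(z).
\]
Then $0<k_t\le1$ and $v$ is finite. The sets
$\{z:2^n\le1+d(x,z)/t<2^{n+1}\}$, $0\le n\le\ell(t)$, cover $X$. The $n$th of
them lies in $B(x,2^{n+1}t)$, and $k_t(x,\cdot)\le2^{-n\gamma}$ on it. Summation
over $n$ gives the standard estimates
\begin{equation}\label{eqStandard}
\mathcal{P}_0|f|(x,t)\le c\,Mf(x),\qquad
\int_Xk_t(x,z)^{1+1/p}\,d\mu(z)\le c_0\,t^{\gamma}.
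\end{equation}

The next lemma removes the distant part of the integral. The cut at radius
$\tau(t)$ is the one made in \cite{KK} and \cite{Safaryan}.

\begin{lemma}\label{lmFar}
At every point of $X$,
\[
\mathcal{L}_{\delta}(\mathcal{P}_0f)\le\mathcal{L}_{\delta}(v/\ell)+c\,Mf .
\]
\end{lemma}

\begin{proof}
Let $d(x,y)<\tau(t)$. For $z\notin B(y,\tau(t))$ we have
$d(x,z)\le2a_d\,d(y,z)$, so $k_t(y,z)\le(2a_d)^\gamma k_t(x,z)$. Hence
\[
|\mathcal{P}_0f(y,t)|\le\frac{v(y,t)}{\ell(t)}+(2a_d)^\gamma\,\mathcal{P}_0|f|(x,t),
\]
and (\ref{eqStandard}) applies.
\end{proof}

We come to the main step. The function $\Phi$ in its proof and the final
summation are borrowed from the proof of the Marcinkiewicz interpolation
theorem \cite[Ch.~XII]{Zygmund}. Combining that argument with a covering lemma
is also classical; compare H\"ormander's proof \cite{Hormander} of Carleson's
embedding theorem. Our use of the levels of $v$ rather than $v/\ell$ corresponds
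to a change of variable made at the end of the proof in \cite{KK}.

\begin{lemma}[main]\label{lmMain}
If $\delta=p/\gamma$, then
\[
\|\mathcal{L}_{\delta}(v/\ell)\|_{L^p_\mu(X)}\le c\,\|f\|_{L^p_\mu(X)}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\min(s,s^{p+1})$. For $0\le k\le1$ and $s\ge0$,
\[
ks\le k^{1+1/p}+\Phi(s),
\]
because either $s\le k^{1/p}$ or $k\le\min(1,s^p)$. Take $k=k_t(y,z)$ and
$s=2^{-m}|f(z)|$, $m\in\mathbb{Z}$, and integrate over $z\in B(y,\tau(t))$. The
left side becomes $2^{-m}t^\gamma v(y,t)$, and by (\ref{eqStandard}) the first
term on the right contributes at most $c_0t^\gamma$. So, with $c_1=c_0+1$,
\begin{equation}\label{eqOneBall}
v(y,t)>c_12^m\quad\Longrightarrow\quad
t^{\gamma}\le\int_{B(y,\tau(t))}\Phi(2^{-m}|f|)\,d\mu .
\end{equation}

Note that $at\le\tau(t)\le c\sqrt t$; in particular, $\tau$ is bounded. For each
$m$ apply Lemma \ref{lmVitali} to the balls $B(y,\tau(t))$ with
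$v(y,t)>c_12^m$, and call the selected balls $B_{mj}=B(y_{mj},\tau(t_{mj}))$.
For fixed $m$ they are disjoint, so (\ref{eqOneBall}) gives
\begin{equation}\label{eqPacking}
\sum_jt_{mj}^{\gamma}\le\int_X\Phi(2^{-m}|f|)\,d\mu .
\end{equation}

Now let $d(x,y)<\tau(t)$ and $v(y,t)>0$, and choose $m$ with
$c_12^m<v(y,t)\le c_12^{m+1}$. By Lemma \ref{lmVitali} there is $j$ such that
$x\in\rho B_{mj}$ and $\tau(t)\le2\tau(t_{mj})$. The last inequality implies
$t\le c\sqrt{t_{mj}}$, whence $\ell(t_{mj})\le2\ell(t)+c\le c\,\ell(t)$. Thus
$v(y,t)/\ell(t)\le c\,2^m/\ell(t_{mj})$, and we have shown that
\begin{equation}\label{eqPointwise}
\mathcal{L}_{\delta}(v/\ell)\le
c\,\sup_{m,j}\frac{2^m}{\ell(t_{mj})}\,\chi_{\rho B_{mj}} .
\end{equation}
Since $\gamma\delta=p$,
\begin{equation}\label{eqMeasure}
\mu(\rho B_{mj})\le c\,t_{mj}^{\gamma}\,\ell(t_{mj})^p .
\end{equation}
Raise (\ref{eqPointwise}) to the power $p$, replace the supremum by the sum and
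integrate. The logarithms cancel by (\ref{eqMeasure}), and (\ref{eqPacking})
yields
\[
\|\mathcal{L}_{\delta}(v/\ell)\|_{L^p_\mu(X)}^p
\le c\sum_{m}2^{mp}\sum_jt_{mj}^{\gamma}
\le c\int_X\sum_m2^{mp}\,\Phi(2^{-m}|f|)\,d\mu .
\]
The last integrand is at most $c|f|^p$, because for $s>0$ and $p>1$
\[
\sum_m2^{mp}\,\Phi(2^{-m}s)
=s\sum_{2^m\le s}2^{m(p-1)}+s^{p+1}\sum_{2^m>s}2^{-m}\le c\,s^p .
\]
This proves the lemma.
\end{proof}

Lemmas \ref{lmHL}, \ref{lmFar} and \ref{lmMain} together give Theorem
\ref{thMain}.


\section{Some extensions and examples}\label{secExamples}

Nothing in this section is needed for Theorem \ref{thMain}.

\subsection{A local version of Theorem \ref{thMain}.}

The local inequality \cite[Theorem 2]{KK} can be deduced from the global one
without repeating its proof.

\begin{theorem}\label{thLocal}
Let $p>1$, $\delta=p/\gamma$, and let $K$ be a compact subset of an open set
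$G\subset X$. Then for $f\in L^1_\mu(X)\cap L^p_\mu(G)$
\[
\|\mathcal{L}_{\delta}(\mathcal{P}_0f)\|_{L^p_\mu(K)}\le
c(K,G)\left(\|f\|_{L^1_\mu(X)}+\|f\|_{L^p_\mu(G)}\right).
\]
\end{theorem}

\begin{proof}
Theorem \ref{thMain} takes care of $f\chi_G$. Cover $K$ by finitely many balls
$B(x_i,r_i)$ with $B(x_i,2a_dr_i)\subset G$, and let $\varepsilon=\min r_i$. If
$x\in K$, $z\notin G$ and $d(x,y)<\tau(t)$, then
\[
\varepsilon\le d(x,z)\le a_d\,[\tau(t)+d(y,z)]\le c\,(t+d(y,z))^{1/2}.
\]
Hence $\mathcal{L}_{\delta}(\mathcal{P}_0(f\chi_{X\setminus G}))\le
c\,\varepsilon^{-2\gamma}\|f\|_{L^1_\mu(X)}$ on $K$.
\end{proof}

\subsection{A weighted version of Theorem \ref{thMain}.}

Let $\nu$ be an outer measure, that is, a nonnegative, monotone and countably
subadditive function of Borel sets. We write
\[
\|g\|_{L^p_\nu(X)}^p=p\int_0^\infty\lambda^{p-1}\nu\{|g|>\lambda\}\,d\lambda .
\]

\begin{theorem}\label{thWeighted}
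Let $p>1$, $0\le\delta\le p/\gamma$ and $\beta=p-\gamma\delta$. Suppose that
\begin{equation}\label{eqGrowth}
\nu(B(x,r))\le c\,r^\gamma\ell(r)^\beta,\qquad x\in X,\quad 0<r\le1 .
\end{equation}
Then for $f\in L^p_\mu(X)$
\[
\|\mathcal{L}_{\delta}(\mathcal{P}_0f)\|_{L^p_\nu(X)}\le
c\left(\|f\|_{L^p_\mu(X)}+\|Mf\|_{L^p_\nu(X)}\right).
\]
\end{theorem}

\begin{proof}
In Section \ref{secMain} the value of $\delta$ was used only in
(\ref{eqMeasure}). We may assume $a\ge1$, so that $r=\rho\tau(t)\ge t$. Then
\[
\nu(B(y,r))\le c\,r^\gamma\ell(t)^\beta\le c\,t^\gamma\ell(t)^p .
\]
For $r\le1$ this follows from (\ref{eqGrowth}), and for $r>1$ from
$\nu(X)<\infty$, which holds by compactness. So (\ref{eqMeasure}) is valid for
$\nu$. By subadditivity, for countably many Borel functions $g_i\ge0$,
\[
\Big\|\sup_ig_i\Big\|_{L^p_\nu(X)}^p\le\sum_i\|g_i\|_{L^p_\nu(X)}^p .
\]
Applying this to (\ref{eqPointwise}), we get
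$\|\mathcal{L}_{\delta}(v/\ell)\|_{L^p_\nu(X)}\le c\|f\|_{L^p_\mu(X)}$ as before.
It remains to apply it to the bound
$\mathcal{L}_{\delta}(\mathcal{P}_0f)\le c\max(\mathcal{L}_{\delta}(v/\ell),Mf)$
given by Lemma \ref{lmFar}.
\end{proof}

Theorem 3 of the arXiv version of \cite{KK} states this inequality without the
term containing $Mf$. For $\beta>0$ that term cannot simply be dropped. Take
$X=[0,1]$ with the usual distance and Lebesgue measure, and let
$d\nu=\ell(x)^\beta dx$. Condition (\ref{eqGrowth}) holds, since
$\nu(B(x,r))\le2\int_0^r\ell(s)^\beta ds\le c\,r\ell(r)^\beta$. For
$f=\chi_{(0,r)}$ and $0<x<r$,
\[
\mathcal{P}_0f(x,t)=\frac{\ln(1+x/t)+\ln(1+(r-x)/t)}{\ell(t)}\to2\ln2>1
\qquad(t\to0).
\]
Therefore
\[
\|\mathcal{L}_{\delta}(\mathcal{P}_0f)\|_{L^p_\nu(X)}^p\ge\nu((0,r))
\ge\ell(r)^\beta\,\|f\|_{L^p_\mu(X)}^p,
\]
and $\ell(r)^\beta\to\infty$ as $r\to0$. This does not affect Theorem
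\ref{thMain}, in which $\beta=0$ and $\nu=\mu$.

\subsection{The real and complex balls.}

The two examples given in \cite{KK} are covered as well. In both, $\mu$ is the
surface measure, and an interior point is written as $(1-t)y$ with $y$ on the
unit sphere.

For $X=S^{n-1}\subset\mathbb{R}^n$, $n\ge2$, take $d(y,z)=\frac12|y-z|$. Then
$\gamma=n-1$ and $|(1-t)y-z|\asymp d(y,z)+t$. The kernel of (\ref{eqOperator})
is therefore comparable to the normalized power $(n-1)/n$ of the Poisson kernel
of the ball, and Theorem \ref{thMain} applies with $\delta=p/(n-1)$. The case
$n=2$ is the operator (\ref{eqDisc}).

For $X=S^{2n-1}\subset\mathbb{C}^n$ take $d(y,z)=\frac12|1-\langle y,z\rangle|$.
Then $\gamma=n$ and $|1-\langle(1-t)y,z\rangle|\asymp d(y,z)+t$. Here the kernel
of (\ref{eqOperator}) is comparable to the normalized square root of the
invariant Poisson kernel, and Theorem \ref{thMain} applies with $\delta=p/n$.


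\end{document}
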